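\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
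\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\begin{document}
\title[Primitive generation of Hall algebras]{Primitive generation of Hall algebras\\ with infinite Grothendieck classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Greenstein proved that the Hall algebra of a profinitary and
cofinitary exact category is minimally generated by its primitive elements. We
show that, with neither hypothesis, primitive elements generate a dense
subalgebra whenever all objects have finite length, and that this subalgebra can
be proper. Under two chain conditions it is the whole Hall algebra as soon as each
Grothendieck class contains finitely many indecomposable objects. None of these
three assumptions can be dropped. The key step extends Harder's theorem on the
support of cusp forms to exact categories.
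\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hall algebras are non-commutative relatives of the ring of symmetric functions,
and their primitive elements play the part of power sums. One therefore expects the
Hall algebra $H_\cA$ of a finitary exact category $\cA$ to be generated by
$$
V_\cA=\{v\in H_\cA\,:\,\Delta(v)=v\otimes1+1\otimes v\}.
$$
For representations of quivers this is due to Sevenhant and Van den
Bergh~\cite{SV}. Berenstein and Greenstein \cite[Main Theorem~1.2]{BG} proved that
$V_\cA$ is a minimal generating space whenever $\cA$ is \emph{profinitary} (all
Grothendieck classes are finite) and \emph{cofinitary} ($\Delta$ takes values in
the uncompleted tensor square). To our knowledge this is still the most general
result for exact categories. Later work describes $V_\cA$ in particular
cases~\cite{Hen,DL}, or treats combinatorial Hall algebras whose homogeneous
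components are again finite dimensional~\cite{T}.

Finiteness of classes is restrictive, since it fails already for vector bundles on
$\PP^1$ (see \cite[\S3.5]{BG}). Yet the Hall algebra of vector bundles on any smooth
projective curve is primitively generated, because cusp forms have finite support
by a theorem of Harder (\cite{Har}, see \cite[\S3]{KSV}). This suggests that it
might suffice for all objects to have finite length. It does not.

\begin{theorem}\label{th:node}
There is a finitary and cofinitary Krull--Schmidt exact category, all of whose
objects have finite length, such that its Hall algebra is not generated by
primitive elements.
\end{theorem}

We prove Theorem~\ref{th:node} in \S\ref{ss:node}.

To say what is true instead, let $H^\circ_\cA$ be the unital subalgebra generated by
$V_\cA$, and let $P_\cA$ be the span of the products $[A][B]$ with $A,B\ne0$. We regard
elements of $H_\cA$ as finitely supported functions on isomorphism classes and use the
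topology of pointwise convergence, with $\QQ$ discrete. Thus a subspace is
\emph{dense} if its elements take arbitrary prescribed values on any finite set of
isomorphism classes. We consider three conditions on $\cA$ and its Grothendieck
monoid $\Gamma_\cA$.
\begin{itemize}
\item $\cA$ is \emph{weakly profinitary} if each Grothendieck class contains only
finitely many indecomposable objects.
\item $\Gamma_\cA$ is \emph{well-founded} if there is no infinite sequence
$\gamma_0,\gamma_1,\dots$ with $\gamma_i=\gamma_{i+1}+\delta_i$ and $\delta_i\neq0$ for all $i$.
\item $\cA$ satisfies the \emph{subquotient condition} if no Grothendieck class
contains an infinite ascending chain of subquotients (Definition~\ref{def:subq}).
\end{itemize}

\begin{maintheorem}\label{th:main}
Let $\cA$ be a finitary exact category.
\begin{enumerate}[{\rm(a)}]
\item If all objects of $\cA$ have finite length, then $H^\circ_\cA$ is dense in $H_\cA$.
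\item Suppose that $\Gamma_\cA$ is well-founded and that $\cA$ satisfies the
subquotient condition. Then the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $H_\cA$ is generated by $V_\cA$, and all homogeneous components of $V_\cA$ are
finite dimensional;
\item in each Grothendieck class, all but finitely many indecomposable objects
belong to $P_\cA$.
\end{enumerate}
In particular, {\rm(i)} holds if $\cA$ is weakly profinitary.
\item The space $V_\cA$ is always minimal: none of its non-zero elements lies in
$P_\cA$, or even in the closure of $P_\cA$.
\end{enumerate}
\end{maintheorem}

We prove Theorem~\ref{th:main} in \S\ref{ss:pf-main}. The next statement shows that
it contains the theorem of Berenstein and Greenstein. It also confirms
\cite[Conjecture~1.6]{BG}, which asserts that the Grothendieck monoid of a profinitary
category is \emph{locally finite}, that is, each $\gamma$ has finitely many
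decompositions $\gamma=\alpha+\beta$.

\begin{proposition}\label{pr:prof}
A profinitary exact category $\cA$ is cofinitary, and $\Gamma_\cA$ is locally finite
and well-founded. Moreover, $\cA$ is weakly profinitary, it satisfies the
subquotient condition, and its objects have finite length.
\end{proposition}

The proof is elementary and is given in \S\ref{ss:pf-prof}. The subquotient condition
is automatic in most familiar situations, which leads to the following.

\begin{corollary}\label{cor:main}
Let $\cA$ be finitary and weakly profinitary. Then $H_\cA$ is minimally generated by
$V_\cA$ in each of the following cases.
\begin{enumerate}[{\rm(a)}]
\item $\cA$ admits a faithful exact functor to an abelian category whose objects have
finite length.
\item $\Gamma_\cA$ is well-founded, and $\cA$ either has enough projectives, or is an
extension-closed subcategory of coherent sheaves on a projective scheme over a
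field, or is a torsion or torsion-free class in an abelian category.
\end{enumerate}
\end{corollary}

This Corollary is proved in \S\ref{ss:pf-main}. Part~(a) includes vector bundles on
smooth projective curves, so the two known sources of primitive generation are
instances of one theorem. In general, all three assumptions are needed.

\begin{theorem}\label{th:sharp}
For each of the three conditions listed before Theorem~\ref{th:main}, there is a
finitary exact category which satisfies the other two and whose Hall algebra is not
generated by primitive elements.
\end{theorem}

The three categories are constructed in \S\S\ref{ss:node}--\ref{ss:exotic}. Two
questions remain open. The last of these categories is not Krull--Schmidt, and we do not
know whether the subquotient condition can be omitted for Krull--Schmidt
categories. Also, Theorem~\ref{th:main}(b) does not decide whether
$H^\circ_\cA=H_\cA$ when $V_\cA$ has infinite dimensional components.

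As in \cite{SV,BG}, our arguments rest on the positivity of Green's pairing. Part~(a)
of Theorem~\ref{th:main} is an analogue of Langlands' lemma that an automorphic form
with zero cuspidal components vanishes \cite[\S I.3]{MW}. For part~(b) we show that
every object in the support of a cuspidal function is the image of a matrix over one
finite ring. We then use that such matrices are well-quasi-ordered, which for algebras
over a finite field follows from a theorem of Blatter, Draisma and
Rupniewski~\cite{BDR}.

\section{Definitions and main results}

\subsection{Exact categories and Hall algebras}
We follow the conventions of \cite[\S2]{BG} and refer to \cite{Buh} for exact
categories, which are assumed essentially small. In a short exact sequence
$B\infl X\defl A$ the first map is an \emph{inflation} and the second a
\emph{deflation}. We call $B$ an \emph{admissible subobject} of $X$, proper if $A\ne0$,
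and $A$ an \emph{admissible quotient}, proper if $B\neq0$. The middle term of
$\xi\in\Ext^1(A,B)$ is denoted by $E_\xi$. Objects are always counted up to isomorphism.

The category $\cA$ is \emph{finitary} if all groups $\Hom(A,B)$ and $\Ext^1(A,B)$ are
finite; we assume this from now on. Its Hall algebra $H=H_\cA$ is the associative
$\QQ$-algebra with basis $\Iso\cA$ and unit $[0]$ whose product, by Riedtmann's
formula~\cite{Rie}, is
\begin{equation}\label{eq:prod}
[A][B]=\frac1{\#\Hom(A,B)\,\#\Aut A\,\#\Aut B}\sum_{\xi\in\Ext^1(A,B)}\#\Aut E_\xi\cdot[E_\xi].
\end{equation}
The coefficient of $[X]$ here counts admissible subobjects of $X$ isomorphic to $B$
with quotient isomorphic to $A$. The coproduct is the possibly infinite sum
\begin{equation}\label{eq:coprod}
\Delta([X])=\sum_{[A],[B]}\frac{\#\{\xi\in\Ext^1(A,B):E_\xi\cong X\}}{\#\Hom(A,B)}\,[B]\otimes[A],
\end{equation}
and $\cA$ is cofinitary if all these sums are finite. We abbreviate $V=V_\cA$,
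$P=P_\cA$ and $H^\circ=H_\cA^\circ$.

The Grothendieck monoid $\Gamma_\cA$ is the quotient of $(\Iso\cA,\oplus)$ by the
equivalence relation generated by $E_\xi\equiv A\oplus B$, $\xi\in\Ext^1(A,B)$. The
equivalence classes are the \emph{Grothendieck classes}, and that of $X$ is denoted
by $|X|$. An object $X\ne0$ is \emph{almost simple} if it has no non-zero proper admissible
subobject. The zero object and each almost simple object are alone in their classes.
The algebra $H$ and the subspaces $V$, $P$, $H^\circ$ are $\Gamma_\cA$-graded.

\subsection{Cuspidal functions and primitive elements}
For any function $f:\Iso\cA\to\QQ$ and any $h\in H$, define Green's pairing~\cite{Green} by
$$
\lr{f,h}=\sum_{[X]}\frac{f(X)h(X)}{\#\Aut X}.
$$
It identifies the space of all functions with the dual of $H$, and it is positive
definite on $H$.

\begin{definition}
A function $f:\Iso\cA\to\QQ$ is \emph{cuspidal} if $f(0)=0$ and
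\begin{equation}\label{eq:cusp}
\sum_{\xi\in\Ext^1(A,B)}f(E_\xi)=0\qquad\text{for all }A,B\ne0.
\end{equation}
\end{definition}

Formulas \eqref{eq:prod} and \eqref{eq:coprod} give at once the following.

\begin{lemma}\label{lem:cusp}
A function $f$ is cuspidal if and only if $\lr{f,\QQ\oplus P}=0$. The primitive
elements of $H$ are exactly the cuspidal functions with finite support. In
particular, $\lr{V,P}=0$ and $V\cap P=0$.
\end{lemma}

\subsection{Objects of finite length and density}
We say that $X$ has \emph{finite length} if there is neither an infinite sequence
$\cdots\infl X_2\infl X_1\infl X$ of non-invertible inflations, nor an infinite
sequence $X\defl X_1\defl X_2\defl\cdots$ of non-invertible deflations. In contrast
with the length categories of \cite{En}, no bound on the lengths of finite chains is
required. If $\Gamma_\cA$ is well-founded, then clearly all objects have finite length.
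The following refinement of Theorem~\ref{th:main}(a) holds in every finitary exact
category.

\begin{theorem}\label{th:dense}
Let $X_1,\dots,X_n$ be pairwise non-isomorphic objects of finite length and let
$c_1,\dots,c_n\in\QQ$. Then there is $h\in H^\circ$ with $h(X_i)=c_i$ for all $i$.
\end{theorem}

We prove this Theorem in Section~\ref{sec:dense}.

\subsection{Subquotients and finiteness of support}
\begin{definition}\label{def:subq}
We call $M$ a \emph{subquotient} of $N$, and write $M\sqsubseteq N$, if there are a
deflation $p:U\defl M$, an inflation $i:M\infl W$ and morphisms $u:U\to N$,
$w:N\to W$ with $wu=ip$. An \emph{infinite ascending chain of subquotients} is a
sequence $M_1,M_2,\dots$ of pairwise non-isomorphic objects with
$M_r\sqsubseteq M_s$ for all $r<s$.
\end{definition}

This notion is self-dual, and in an abelian category it is the usual one.

\begin{proposition}\label{pr:subq}
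In each of the following cases, $M\sqsubseteq N$ and $|M|=|N|$ imply $M\cong N$, so
that $\cA$ satisfies the subquotient condition.
\begin{enumerate}[{\rm(a)}]
\item There is a faithful exact functor $F$ from $\cA$ to an abelian category $\cB$ whose
non-zero objects have non-zero classes in $K_0(\cB)$.
\item $\Gamma_\cA$ is well-founded, and $\cA$ is a full subcategory of an abelian category
closed under extensions and under either subobjects or quotients.
\end{enumerate}
\end{proposition}

A proof is given in \S\ref{ss:pf-subq}. The next result is our extension of Harder's
theorem. It is proved in \S\ref{ss:pf-harder}.

\begin{theorem}\label{th:harder}
Let $f$ be a cuspidal function whose support contains no infinite ascending chain of
subquotients. If $f$ is non-zero on only finitely many indecomposable objects, then
$f$ has finite support.
\end{theorem}

It yields the following criterion for a single class, proved in \S\ref{ss:pf-main}.

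\begin{theorem}\label{th:local}
Suppose that the class $\gamma\ne0$ contains no infinite ascending chain of
subquotients. Then the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $H_\gamma=V_\gamma\oplus P_\gamma$ and $\dim V_\gamma<\infty$;
\item all but finitely many indecomposable objects of class $\gamma$ belong to $P_\gamma$.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:examples}

Throughout this section $\kk$ is a field with $q$ elements.

\subsection{Vector bundles}
Let $\cA$ be the category of vector bundles, or of torsion-free sheaves, on an integral
projective scheme $Y$ over $\kk$. It is finitary, and the generic fibre is a faithful
exact functor to finite dimensional $\kk(Y)$-vector spaces. The rank shows that
$\Gamma_\cA$ is well-founded, and Proposition~\ref{pr:subq}(a) gives the subquotient
condition. So all parts of Theorem~\ref{th:main} apply, whatever the dimension and the
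singularities of $Y$. In particular, $H^\circ$ is dense in $H$.

If $Y$ is a smooth curve, there are finitely many indecomposable bundles of each rank
and degree (see e.g.~\cite{Sch}). Theorems~\ref{th:harder} and~\ref{th:main} then
recover the known facts that cusp forms of a given rank and degree have finite support
and that cusp forms generate $H$ (\cite{Har}, \cite[\S3]{KSV}). The classical proof uses
the vanishing of $\Ext^1$ between the pieces of a very unstable bundle, whereas
Theorem~\ref{th:harder} assumes no such vanishing.

\subsection{Graded modules over a node}\label{ss:node}
Let $R=\kk[x,y]/(xy)$, graded by $\deg x=1$ and $\deg y=-1$. Let $\cA$ consist of the
finitely generated graded $R$-modules in which no non-zero element is killed by both
$x$ and $y$. It is closed under extensions and submodules. Since $R$ is noetherian with
one-dimensional homogeneous components, $\cA$ is finitary and Krull--Schmidt.

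Every $M\in\cA$ embeds into the sum $M_x\oplus M_y$ of its localizations, which are
graded modules over $\kk[x^{\pm1}]$ and $\kk[y^{\pm1}]$. Hence
$F(M)=((M_x)_0,(M_y)_0)$ is a faithful exact functor to pairs of finite dimensional
vector spaces. It follows that $\Gamma_\cA$ is well-founded, that all objects have finite
length, and that the subquotient condition holds. An admissible subobject $N\subset M$
equals $M\cap(N_x\oplus N_y)$, because $M/N\in\cA$. So $N$ is determined by
$F(N)\subset F(M)$, and $\cA$ is cofinitary.

Call the pair of dimensions of $F(M)$ the rank of $M$. Let $L_n$ be the free module on one
generator of degree $n$, and put $X_n=L_n/yL_n$ and $Y_n=L_n/xL_n$. An object of rank
$(1,0)$ is a finitely generated graded submodule of $\kk[x^{\pm1}]$, hence is some $X_m$.
Likewise, an object of rank $(0,1)$ is some $Y_n$. The projective presentations
$$
Y_{m-1}\infl L_m\defl X_m,\qquad X_{n+1}\infl L_n\defl Y_n
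$$
show that $\Ext^1(X_m,Y_n)$ is the cokernel of $y:(Y_n)_m\to(Y_n)_{m-1}$, and that
$\Ext^1(Y_n,X_m)$ is the cokernel of $x:(X_m)_n\to(X_m)_{n+1}$. Both are one-dimensional
if $m=n+1$ and zero otherwise. Therefore the equations \eqref{eq:cusp} in rank $(1,1)$
are $f(X_m\oplus Y_n)=0$ for $m\ne n+1$, together with
$$
f(X_{n+1}\oplus Y_n)+(q-1)f(L_{n+1})=0=f(X_{n+1}\oplus Y_n)+(q-1)f(L_n),\qquad n\in\ZZ.
$$
Their solutions are the multiples of the function $f_0$ equal to $1$ on all $L_n$ and to
$1-q$ on all $X_{n+1}\oplus Y_n$, up to values on objects not occurring in the equations.
Extended by zero, $f_0$ is cuspidal. A primitive element has finite support, so it
vanishes on $\supp f_0$. Thus $f_0$ is orthogonal to $\QQ+V+P\supset H^\circ$, but not to
$[L_0]$, and so $[L_0]\notin H^\circ$.

This proves Theorem~\ref{th:node} and the first case of Theorem~\ref{th:sharp}. Density is
visible here: we have $[X_{n+1}][Y_n]-[Y_n][X_{n+1}]=[L_{n+1}]-[L_n]$, so the elements
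$[L_0]-[L_n]$ lie in $H^\circ$, and they converge to $[L_0]$.

\subsection{Coherent sheaves on the projective line}\label{ss:P1}
The category $\cA=\Coh\PP^1$ is weakly profinitary. It satisfies the subquotient condition
by Proposition~\ref{pr:subq}(a), since a non-zero sheaf has non-zero rank or degree. Let
$\kk_z$ be the skyscraper sheaf at a rational point $z$. Then
$$
[\cO(n)]=[\kk_z][\cO(n-1)]-q\,[\cO(n-1)][\kk_z]\in P,
$$
so primitive elements vanish on line bundles. Every non-zero subsheaf of $\cO$ is a line
bundle, whence $(hv)(\cO)=0$ for all $h\in H$ and $v\in V$. Thus all elements of $H^\circ$
vanish at $\cO$, and $H^\circ$ is not even dense.

This is the second case of Theorem~\ref{th:sharp}. As $\cA$ is noetherian and
$\cA^{\rm op}$ is artinian, it also shows that neither half of the finite length condition
suffices in Theorem~\ref{th:main}(a).

\subsection{An infinite chain of subquotients}\label{ss:exotic}
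Let $\cC\subset D^b(\Coh\PP^1)$ consist of the complexes with cohomology in degrees $0$ and
$1$ such that $\mathcal H^1$ is supported at the point $0$ and $\mathcal H^0$ has no non-zero
subsheaf supported at $0$. Up to shift, it is the tilt of $\Coh\PP^1$ at a torsion pair, and
so it is the heart of a $t$-structure~\cite[\S I.2]{HRS}. Hence $\cC$ is a finitary abelian
category whose short exact sequences are the distinguished triangles with terms in $\cC$.
With $T=\kk_\infty$ and $T'=\kk_0[-1]$ we have short exact sequences
\begin{equation}\label{eq:two}
\cO\infl\cO(1)\defl T,\qquad T'\infl\cO\defl\cO(1).
\end{equation}
Put $X=\cO\oplus\cO(1)$ and $I=T\oplus T'$. For $n\ge1$ let
$$
N_n=X\oplus I^{\oplus n},\qquad M_n=X^{\oplus2}\oplus I^{\oplus n}.
$$
Let $e_k(a,b)$ be the number of $\xi\in\Ext^1_\cC(N_a,N_b)$ with $E_\xi\cong M_k$, and set
$c_{n,k}=e_k(n,1)\,e_k(1,n)$.

\begin{lemma}\label{lem:c}
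For $n,k\geq1$ we have $c_{n,k}\ne0$ if and only if $k\in\{n,n+1\}$.
\end{lemma}
\begin{proof}
The split sequence gives $e_{a+b}(a,b)>0$. Now take the direct sum of the two sequences
\eqref{eq:two} and the split sequence with subobject $\cO(1)\oplus T\oplus I^{\oplus(b-1)}$
and quotient $\cO\oplus T'\oplus I^{\oplus(a-1)}$. This is a sequence
$N_b\infl M_{a+b-1}\defl N_a$, so $e_{a+b-1}(a,b)>0$. Conversely, a sequence
$N_1\infl M_k\defl N_n$ yields an exact sequence
$\mathcal H^1(N_1)\to\mathcal H^1(M_k)\to\mathcal H^1(N_n)\to0$ of sheaves of lengths $1$, $k$
and $n$. Hence $n\le k\le n+1$.
\end{proof}

For $Z\in\cC$ write $\tilde Z=(Z,Z)\in\cC\times\cC^{\rm op}$. Each of the groups
$\Ext^1(\tilde N_n,\tilde N_1)$ and $\Ext^1(\tilde N_1,\tilde N_n)$ has exactly $c_{n,k}$
elements with middle term $\tilde M_k$. In the spirit of \cite[\S3.4]{BG}, we now cut out a
subcategory by conditions on a dimension. Denote objects of
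$(\cC\times\cC^{\rm op})\times\operatorname{vect}_\kk$ by $(E,d)$, where $d$ stands for
$\kk^d$. Let $\cA$ be the full subcategory consisting of zero and the objects isomorphic to
$$
(0,4),\qquad(\tilde N_1,5),\qquad(\tilde N_n,6)\ \ (n\ge1),\qquad
(E,7)\ \ (E\not\cong\tilde M_k\text{ for all }k\ge1),\qquad(E,d)\ \ (d\ge8).
$$
An extension of two non-zero objects of $\cA$ has $d\ge8$. So $\cA$ is closed under
extensions and is a finitary exact category. The additive function $d$ shows that
$\Gamma_\cA$ is well-founded.

We claim that $\cA$ is weakly profinitary. As almost simple objects are alone in their
classes, it suffices to show that only finitely many indecomposables $(E,d)$ are not almost
simple. Such an object is the middle term of a non-split sequence in $\cA$. Neither end of
that sequence is $(0,4)$, so $d\ge10$.
\begin{itemize}
\item If $d=10$, both ends are $(\tilde N_1,5)$, which leaves finitely many possibilities.
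\item If $d=11$, then $E\cong\tilde M_1$. Indeed, $(E,11)=(0,4)\oplus(E,7)$ in $\cA$ if $E$ is
none of the $\tilde M_k$, while $(\tilde M_k,11)=(\tilde N_1,5)\oplus(\tilde N_{k-1},6)$ for $k\ge2$.
\item If $d\ge12$, then $(E,d)=(0,4)\oplus(E,d-4)$ is decomposable.
\end{itemize}
The claim follows.

The equations \eqref{eq:cusp} with $d=11$ come from $11=4+7$ and $11=5+6$. They say that
$f(E,11)=0$ unless $E$ is one of the $\tilde M_k$, and that
$$
c_{n,n}\,f(\tilde M_n,11)+c_{n,n+1}\,f(\tilde M_{n+1},11)=0,\qquad n\ge1.
$$
By Lemma~\ref{lem:c}, the cuspidal functions supported on $d=11$ form a line spanned by a
function $f_0$ with infinite support. So primitive elements vanish on all objects with
$d=11$, and $f_0$ is orthogonal to $\QQ+V+P\supset H^\circ$. Hence $H^\circ\ne H$, which
completes the proof of Theorem~\ref{th:sharp}.

\section{Adjoint operators and proof of Theorem~\ref{th:dense}}\label{sec:dense}

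\subsection{Adjoints of multiplication}
Although $\Delta(x)$ may be an infinite sum, it becomes finite when one of its factors is
paired with an element of $H$.

\begin{lemma}\label{lem:adj}
For $h\in H$ there are linear maps $\lambda_h,\rho_h:H\to H$ with
$$
\lr{\lambda_hx,y}=\lr{x,hy},\qquad\lr{\rho_hx,y}=\lr{x,yh},\qquad x,y\in H.
$$
If $h(0)=0$, then each object in the support of $\lambda_hx$ (respectively, $\rho_hx$) is a
proper admissible subobject (respectively, quotient) of an object in the support of $x$.
\end{lemma}
\begin{proof}
Put $(\lambda_hx)(B)=\#\Aut B\cdot\lr{x,h[B]}$. If this is non-zero, there is a sequence
$B\infl X\defl A$ with $X\in\supp x$ and $A\in\supp h$. There are finitely many morphisms
between such objects $X$ and $A$, hence finitely many kernels $B$. So $\lambda_hx\in H$, and
its support is as stated. The argument for $\rho_h$ is dual.
\end{proof}

\begin{lemma}\label{lem:konig}
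\begin{enumerate}[{\rm(a)}]
\item An admissible quotient of an object of finite length has finite length.
\item Let $S_0,S_1,\dots$ be an infinite sequence of non-empty finite sets of objects. Suppose
that for all $i$ each member of $S_{i+1}$ is a proper admissible subobject of a member of
$S_i$. Then some member of $S_0$ does not have finite length. The same holds with quotients
in place of subobjects.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\defl Q$ be a deflation. A sequence of deflations starting at $Q$ extends to one
starting at $X$. A sequence of inflations ending at $Q$ pulls back to a sequence of inflations
ending at $X$ with the same cokernels \cite[Proposition~2.15]{Buh}. This proves (a).
Part (b) is K\"onig's lemma.
\end{proof}

\begin{lemma}\label{lem:detect}
If $x\in H\setminus\QQ[0]$ is supported on objects of finite length, then $\rho_vx\ne0$ for
some $v\in V$.
\end{lemma}
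\begin{proof}
Write $y^+=y-y(0)[0]$ for $y\in H$, and put $x_0=x^+\neq0$. Suppose that $x_i\ne0$ has been
defined, with $x_i(0)=0$, and is not primitive. By Lemma~\ref{lem:cusp} there are $A_i,B\ne0$
with $\lr{x_i,[A_i][B]}\ne0$, and we put $x_{i+1}=(\lambda_{[A_i]}x_i)^+\ne0$. By
Lemmas~\ref{lem:adj} and~\ref{lem:konig}(b) this process stops, so some $v=x_n$ is a non-zero
primitive element. For $z\in H$ with $z(0)=0$ we have $\lr{x_{i+1},z}=\lr{x_i,[A_i]z}$. Hence
$$
0<\lr{v,v}=\lr{x,[A_0]\cdots[A_{n-1}]\,v}=\lr{\rho_vx,[A_0]\cdots[A_{n-1}]},
$$
and $\rho_vx\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dense}}
Let $K$ be the space of all $x\in H$ which are supported on objects of finite length and
satisfy $\lr{x,H^\circ}=0$. We claim that $K=0$.

Let $0\ne x\in K$. Then $x(0)=\lr{x,1}=0$, so Lemma~\ref{lem:detect} provides $v\in V$ with
$x'=\rho_vx\ne0$. Since $H^\circ v\subset H^\circ$, we have $\lr{x',H^\circ}=0$. The support of
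$x'$ consists of proper admissible quotients of objects in the support of $x$, so $x'\in K$ by
Lemma~\ref{lem:konig}(a). We can repeat this step indefinitely, which contradicts
Lemma~\ref{lem:konig}(b). The claim is proved.

If the map $H^\circ\to\QQ^n$, $h\mapsto(h(X_i))_i$, were not surjective, some non-zero linear
combination of the $[X_i]$ would be orthogonal to $H^\circ$ and so lie in $K$. Thus the map is
surjective.\qed

\section{Chain conditions}

\subsection{Proof of Proposition~\ref{pr:prof}}\label{ss:pf-prof}
Let $\cA$ be profinitary and $\gamma\in\Gamma_\cA$. If $|A|+|B|=\gamma$, then $A\oplus B$ is
isomorphic to one of the finitely many objects $X$ of class $\gamma$. The decomposition gives
an idempotent $e$ of the finite ring $\End X$, and $A$, $B$ are the kernels of $1-e$ and $e$.
So there are finitely many such pairs $(A,B)$. Hence $\cA$ is cofinitary and $\Gamma_\cA$ is
locally finite.

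Suppose that $\gamma_i=\gamma_{i+1}+\delta_i$ with $\delta_i\ne0$ for all $i\geq0$. For every $n$
the class $\gamma_0$ then contains a direct sum of at least $n$ non-zero objects, which has at
least $2^n$ endomorphisms. This is impossible in a finite class. So $\Gamma_\cA$ is well-founded
and all objects have finite length. The two remaining assertions are clear, as all classes are
finite.\qed

\subsection{Proof of Proposition~\ref{pr:subq}}\label{ss:pf-subq}
Let $|M|=|N|$, and let $wu=ip$ as in Definition~\ref{def:subq}.

(a) Let $K$ be the image of $F(u)$ and let $L=K\cap\ker F(w)$. Then $K/L\cong F(M)$, so
$L\oplus F(N)/K$ has class zero in $K_0(\cB)$ and therefore vanishes. Thus $F(u)$ is epic and
$F(w)$ is monic. As $F$ is faithful, $u$ is epic and $w$ is monic. It follows that $u$ kills the
kernel of $p$ and that the cokernel of $i$ kills $w$. So $u=u'p$ and $w=iw'$ for some
$u':M\to N$ and $w':N\to M$. From $iw'u'p=ip$ we get $w'u'=1_M$. Since $u'$ is also epic, it is
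an isomorphism.

(b) By duality we may assume that $\cA$ is closed under subobjects. In the ambient category
let $N_0=\ker w$ and $N_1=w^{-1}(i(M))$. Then $N_1/N_0\cong M$, because the image of $wu$ is
$i(M)$. Also, $N/N_1$ embeds into $W/i(M)\in\cA$. So $N_0$, $N_1$ and $N/N_1$ lie in $\cA$, and
$$
|M|=|N|=|M|+|N_0\oplus N/N_1|.
$$
As $\Gamma_\cA$ is well-founded, $N_0=0$ and $N_1=N$.\qed

\section{Matrices over finite rings and proof of main theorem}

\subsection{Restriction of matrices}
Let $\Lambda$ be a finite unital ring with $r$ elements. For matrices $\psi,\varphi$ over
$\Lambda$ of arbitrary sizes, write $\psi\le\varphi$ if $\psi=a\varphi b$ for some matrices
$a,b$. This relation is transitive. We call $\psi$ and $\varphi$ \emph{equivalent} if
$\psi\le\varphi\le\psi$.

\begin{proposition}\label{pr:wqo}
Every infinite sequence $\varphi_1,\varphi_2,\dots$ of matrices over $\Lambda$ has an infinite
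subsequence $\varphi_{n_1}\le\varphi_{n_2}\le\cdots$.
\end{proposition}

For algebras over a finite field this is a special case of the restriction theorem
of~\cite{BDR}. Our rings need not contain a field, so we give a direct proof.

\begin{lemma}\label{lem:diag}
Suppose that $\delta\not\le\varphi$ for every diagonal matrix $\delta$ of size $k+1$ with
non-zero diagonal entries. Then $\varphi$ is equivalent to a matrix with at most $r^{k+r^k}$
rows and at most $r^{k+r^k}$ columns.
\end{lemma}
\begin{proof}
We may assume $\varphi\ne0$. Choose $a,b$ such that $\delta=a\varphi b$ is diagonal with non-zero
diagonal entries and has the largest possible size, which is at most $k$. Write $i\sim i'$ if
rows $i$ and $i'$ of $\varphi b$ coincide, and $j\approx j'$ if columns $j$ and $j'$ of $a\varphi$
coincide. Each relation has at most $r^k$ classes.

Let $i\sim i'$ and $j\approx j'$. Append the row $e_i-e_{i'}$ to $a$ and the column $e_j-e_{j'}$
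to $b$, where the $e$'s are standard basis vectors. This replaces $\delta$ by $\delta\oplus(\mu)$,
where
$$
\mu=\varphi_{ij}-\varphi_{i'j}-\varphi_{ij'}+\varphi_{i'j'}.
$$
By maximality, $\mu=0$. Hence a row of $\varphi$ is determined by its $\sim$-class and by its
entries in one column from each $\approx$-class. So $\varphi$ has at most $r^k\cdot r^{r^k}$
distinct rows, and likewise for columns. Deleting repeated rows and columns gives an
equivalent matrix.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:wqo}]
Fix a non-principal ultrafilter on the positive integers; ``almost all'' refers to it. Let
$\mathcal L$ be the set of matrices $\psi$ such that $\psi\le\varphi_n$ for almost all $n$. It is
closed downwards under $\le$. It suffices to show that $\varphi_m\in\mathcal L$ for almost all
$m$, for then the subsequence can be chosen inductively among these $m$. Put
$$
J=\{\mu\in\Lambda\,:\,\mu1_N\in\mathcal L\text{ for all }N\ge1\},
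$$
where $1_N$ is the identity matrix. Clearly $0\in J$.

\emph{Step 1. If $\psi\in\mathcal L$ and $\mu\in J$, then $\psi\oplus(\mu)\in\mathcal L$.}
Let $\psi$ have size $s\times t$ and take $N>2r^{s+t}$. For almost all $n$ we can write
$\psi=a\varphi_nb$ and $\mu1_N=c\varphi_nd$. By the pigeonhole principle there are distinct
indices $i,j,l$ such that rows $i,j,l$ of $c\varphi_nb$ coincide and columns $i,j,l$ of
$a\varphi_nd$ coincide. Let $c'$ be row $i$ minus row $j$ of $c$, and let $d'$ be column $i$ minus
column $l$ of $d$. Then $c'\varphi_nb=0$, $a\varphi_nd'=0$ and $c'\varphi_nd'=\mu$. Thus
$\psi\oplus(\mu)\le\varphi_n$.

Adding $\mu$ to one entry of $\psi$ gives a matrix which is $\le\psi\oplus(\mu)$. By Step~1,
$\mathcal L$ is therefore stable under adding matrices with entries in $J$. In particular, $J$ is
closed under addition. Since $\alpha\mu\beta1_N\le\mu1_N$ for $\alpha,\beta\in\Lambda$, it is a
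two-sided ideal. We denote reduction modulo $J$ by a bar.

\emph{Step 2. If $\bar\psi\le\bar\varphi_n$ for almost all $n$, then $\psi\in\mathcal L$.}
For almost all $n$ we have $\psi+\theta_n\le\varphi_n$, where $\theta_n$ has entries in $J$. There
are finitely many matrices of the size of $\psi$, so $\theta_n$ equals a fixed $\theta$ for almost
all $n$. Then $\psi+\theta\in\mathcal L$, and hence $\psi\in\mathcal L$.

\emph{Step 3.} As $\Lambda$ is finite, there is $N$ such that $\mu1_N\notin\mathcal L$ for all
$\mu\notin J$. By Step~2, for almost all $n$ we have $\bar\mu1_N\not\le\bar\varphi_n$ for all
$\bar\mu\ne0$. A diagonal matrix of size $Nr$ over $\Lambda/J$ has $N$ equal diagonal entries. So
Lemma~\ref{lem:diag}, for the ring $\Lambda/J$ and $k=Nr-1$, applies to almost all
$\bar\varphi_n$. These matrices thus fall into finitely many equivalence classes, and one class
contains $\bar\varphi_n$ for almost all $n$. If $\bar\varphi_m$ is in that class, then
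$\varphi_m\in\mathcal L$ by Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{th:harder}}\label{ss:pf-harder}
We use a standard inequality (cf.~\cite{GP}): if $B\infl X\defl A$ does not split, then
\begin{equation}\label{eq:end}
\#\End X<\#\End(A\oplus B).
\end{equation}
Indeed, left exactness of $\Hom$ gives $\#\End X\le\#\Hom(A,X)\,\#\Hom(B,X)$ and
$\#\Hom(Z,X)\le\#\Hom(Z,B)\,\#\Hom(Z,A)$ for $Z=A,B$. The latter inequality is strict for $Z=A$,
because $1_A$ does not lift to $X$.

\begin{lemma}\label{lem:image}
Let $f$ be cuspidal and $f(M)\ne0$. Then there are a deflation $U\defl M$ and an inflation
$M\infl W$, where $U$ and $W$ are finite direct sums of indecomposable objects in the support
of $f$. In particular, a cuspidal function vanishing on all indecomposables is zero.
\end{lemma}
\begin{proof}
We use induction on $\#\End M$. Note that $M\ne0$. If $M$ is indecomposable, take $U=W=M$.
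Otherwise $M=A\oplus B$ with $A,B\ne0$. Apply \eqref{eq:cusp} to both $(A,B)$ and $(B,A)$. In
each sum the zero class contributes $f(M)\ne0$, so there are non-split sequences
$$
B\infl X\defl A,\qquad A\infl Y\defl B
$$
with $f(X)\ne0$ and $f(Y)\ne0$. Their direct sum is a sequence $M\infl X\oplus Y\defl M$. By
\eqref{eq:end}, the induction hypothesis applies to $X$ and $Y$. It remains to recall that
deflations and inflations are closed under direct sums and composition.
\end{proof}

Now let $f\ne0$ be as in Theorem~\ref{th:harder}. Let $G$ be the direct sum of the finitely many
indecomposables in its support, and let $\Lambda=\End G$. In Lemma~\ref{lem:image} we may add
summands to $U$ and $W$ so that both become direct sums of copies of $G$. Thus for each
$M\in\supp f$ we obtain a composite
$$
\varphi_M:G^{\oplus s}\defl M\infl G^{\oplus t},
$$
which is a matrix over the finite ring $\Lambda$. If $\varphi_M=a\varphi_Nb$, then $\varphi_M$
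factors through $N$, that is, $M\sqsubseteq N$. If $\supp f$ were infinite,
Proposition~\ref{pr:wqo} would therefore produce an infinite ascending chain of subquotients in
it, contrary to the assumption.\qed

\subsection{Proofs of Theorems~\ref{th:local}, \ref{th:main} and Corollary~\ref{cor:main}}\label{ss:pf-main}
\begin{proof}[Proof of Theorem~\ref{th:local}]
Assume (ii), and let $S$ be the finite set of indecomposables of class $\gamma$ which are not in
$P_\gamma$. Let $C_\gamma$ be the space of cuspidal functions supported on the class $\gamma$. By
Lemma~\ref{lem:cusp}, $C_\gamma$ is the dual of $H_\gamma/P_\gamma$, and its elements vanish on all
indecomposables outside $S$. Hence $\dim C_\gamma\le\#S$ by Lemma~\ref{lem:image}, and
$C_\gamma=V_\gamma$ by Theorem~\ref{th:harder}. So $\dim H_\gamma/P_\gamma=\dim V_\gamma<\infty$.
Together with $V_\gamma\cap P_\gamma=0$, this gives (i).

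Assume (i). The supports of the elements of $V_\gamma$ lie in one finite set. For $X$ of class
$\gamma$ outside this set, write $[X]=v+p$ with $v\in V_\gamma$ and $p\in P_\gamma$. Then
$0=\lr{v,[X]}=\lr{v,v}$, so $v=0$ and $[X]\in P_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) follows from Theorem~\ref{th:dense}.

(b) If (i) holds, then $H=\QQ\oplus V\oplus P$, and (ii) follows from Theorem~\ref{th:local}.
Conversely, assume (ii). By Theorem~\ref{th:local}, for every $\gamma\ne0$ the space $V_\gamma$ is
finite dimensional and
$$
H_\gamma=V_\gamma+\sum_{\alpha+\beta=\gamma,\ \alpha,\beta\ne0}H_\alpha H_\beta.
$$
So if $H_{\gamma_0}\not\subset H^\circ$, we can write $\gamma_0=\gamma_1+\delta_0$ with
$\delta_0\ne0$ and $H_{\gamma_1}\not\subset H^\circ$. Repeating this contradicts the
well-foundedness of $\Gamma_\cA$. Hence $H^\circ=H$.

(c) Let $0\ne v\in V$. The functional $\lr{v,\cdot}$ is continuous, because $v$ has finite
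support. It vanishes on $P$, hence on the closure of $P$, while $\lr{v,v}>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check the hypotheses of Theorem~\ref{th:main}(b). In case (a), let $F$ be the given functor.
The length of $F(X)$ is additive, and it is positive for $X\neq0$. So $\Gamma_\cA$ is
well-founded, and Proposition~\ref{pr:subq}(a) applies.

In case (b) only the subquotient condition is needed. If $\cA$ has enough projectives, apply
Proposition~\ref{pr:subq}(a) to the functor $X\mapsto(\Hom(Q,X))_Q$, where $Q$ runs over the
projectives, with values in families of finite abelian groups. For sheaves, apply it to the
inclusion functor, noting that a non-zero sheaf has a non-zero Hilbert polynomial. Torsion and
torsion-free classes are covered by Proposition~\ref{pr:subq}(b).
\end{proof}

\end{document}
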